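\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\H{\mathcal{H}}
\def\ud{\mathrm{d}}
\def\ve{\varepsilon}

\begin{document}

\title{A necessary and sufficient condition for strong approximation of time-changed stochastic differential equations with a growing Lipschitz bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider stochastic differential equations (SDEs) with two state-dependent drifts, driven by ordinary time and by an inverse subordinator, whose Lipschitz bound grows with the random clock. An Euler--Maruyama-type scheme on a graded grid, of expected cost $O(1/\delta)$, is shown to attain its classical order in $L^p$ for all equations with a given bound if and only if all their solutions have a finite $p$th moment. This is in turn equivalent to the integrability of one explicit functional of the clock. If the bound and the Laplace exponent have indices $q$ and $\beta$, the range $\beta>(2q+1)/(2q+2)$ of Jin and Kobayashi becomes $\beta>q/(q+1)$ for the mean error of scalar equations, and $\beta>2q/(2q+1)$ in all other cases. Both thresholds are sharp. We also find the exact threshold for their equidistant scheme, and obtain order one for a Milstein-type scheme.
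\end{abstract}

\section{Introduction}

Let $E$ be the inverse of a subordinator $D$, and let $B$ be a Brownian motion independent of $D$. Each jump of $D$ brings the process $B\circ E$ to rest for a while, which makes $B\circ E$ a standard model of diffusion with trapping; see \cite{UHK}. Our subject is the numerical solution, on an interval $[0,T]$, of
\begin{equation}\label{SDE}
\ud X_t=H(E_t,X_t)\,\ud t+F(E_t,X_t)\,\ud E_t+G(E_t,X_t)\,\ud B_{E_t},\qquad X_0=x_0\in\R^d .
\end{equation}
The stochastic calculus for such equations goes back to \cite{Kob}, and strong approximation in the case $H\equiv0$ was studied in \cite{JumKob}.

Jin and Kobayashi \cite{JK} admitted a state-independent drift $H(E_t)$, and a Lipschitz bound $h(E_t)$ that grows with the clock. As $E_T$ is unbounded, the growth of $h$ then competes with the tail of $E_T$. Suppose that the coefficients are $\theta$-H\"older in their first variable, and that $h$ and the Laplace exponent $\psi$ of $D$ are regularly varying at $\infty$ with indices $q$ and $\beta$. Theorem 4.1 of \cite{JK} states, for $d=1$, that the Euler--Maruyama-type approximation with nodes $D_{n\delta}$ satisfies
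\begin{equation}\label{JKrange}
\E\Big[\sup_{t\le T}|X_t-X^\delta_t|\Big]\le C\delta^{\min\{\theta,1/2\}}\qquad\text{if}\quad \beta>\frac{2q+1}{2q+2}.
\end{equation}

Much has since been learned for bounds that do not grow with the clock. State-dependent $H$ was treated in \cite{LLLX,ZG,GLZ}. Zuo and Guo \cite{ZG} showed that the nodes $D_{n\delta}$ alone do not give convergence for such $H$. Guo, Liu and Zuo \cite{GLZ}, in the work closest to ours, restored order $1/2$ for general subordinators by taking substeps for the $\ud t$ drift. They allow superlinear coefficients, but their monotonicity constants are uniform in the clock. Bio\v{c}i\'c, Jin and Kobayashi \cite{BJK} used exponential weights to widen the class of admissible clocks for Lipschitz equations with $H\equiv 0$. To our knowledge, the range in \eqref{JKrange} has not been improved for unbounded $h$. We address three questions.
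\begin{itemize}
\item[\textbf{(A)}] For exactly which $h$ and $D$ can the full equation \eqref{SDE} be approximated in $L^p$ with order $\min\{\theta,1/2\}$?
\item[\textbf{(B)}] What is the true range of $\beta$ in \eqref{JKrange}, for the scheme and hypotheses of \cite{JK}?
\item[\textbf{(C)}] Is order one attainable when $H$ depends on the state?
\end{itemize}

Theorem \ref{main} answers \textbf{(A)} for all $p\ge1$, all $d$, and all driftless subordinators with infinite L\'evy measure, without any assumption of regular variation. We replace the points $n\delta$ by the graded grid $\lambda^{-1}\log(1+\lambda n\delta)$, with any $\lambda>0$. The scheme then attains its order for every equation with bound $h$ precisely when every such equation has a solution in $L^p$. Theorem \ref{uniform} answers \textbf{(B)}. In the regularly varying case the results are summarized by the following lower bounds on $\beta$:
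\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c}
 & \text{\cite{JK}} & \text{equidistant grid} & \text{graded grid}\\ \hline
p=d=1 & \frac{2q+1}{2q+2} & \max\big\{\frac{q}{q+1},\frac{2q_0}{2q_0+1}\big\} & \frac{q}{q+1}\\
\text{all other }(p,d) & \frac{2q+1}{2q+2}\ \ (p\le2) & \frac{2q}{2q+1} & \frac{2q}{2q+1}
\end{array}
\]
Here $q_0\le q$ is the index of the linear growth constant of $G$, which plays no role in the second row. The hypotheses of \cite{JK} correspond to $q_0=\min\{q,\theta\}$. No entry in the last two columns can be lowered. The gap in the first row is real: there are linear equations for which the graded scheme has order $1/2$ while the mean error of the equidistant scheme tends to infinity. Theorem \ref{main} covers the borderline cases on the graded grid; on the equidistant grid we leave the borderline value of $\beta$ open.

Theorem \ref{milstein} answers \textbf{(C)} positively for scalar noise, under the same condition as in \textbf{(A)}. The Milstein-type schemes of \cite{JK,LWZ} require $H\equiv0$.

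As in \cite{JK}, we first fix the path of $D$. A Gronwall argument over the whole of $[0,T]$ would lose constants in the exponent, which we cannot afford. We therefore estimate the error only on short blocks, and transport it to time $T$ by the exact solution, whose growth rate we compute without loss. This is a blockwise version of the classical telescoping argument for one-step methods \cite[Section II.3]{HNW}. The block estimates cost only polynomial factors, and the grading of the grid removes them.

Section \ref{s2} collects tail estimates for $E_T$, and Section \ref{s3} proves matching upper and lower moment bounds for solutions. Sections \ref{s4}, \ref{s5} and \ref{s6} treat Questions \textbf{(A)}, \textbf{(B)} and \textbf{(C)}, respectively.

\section{Inverse subordinators and their tails}\label{s2}

Throughout, $D$ is a subordinator without drift or killing whose L\'evy measure $\nu$ is infinite. Thus $\E[e^{-sD_u}]=e^{-u\psi(s)}$, where $\psi(s)=\int_0^\infty(1-e^{-sy})\,\nu(\ud y)$. Its inverse $E_t:=\inf\{u>0:D_u>t\}$ is continuous and nondecreasing, with $E_{D_u}=u$ and
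\[
\{D_u<T\}\subset\{E_T>u\}\subset\{D_u\le T\}.
\]
By Markov's inequality,
\begin{equation}\label{chernoff}
\P(E_T>u)\le e^{sT-u\psi(s)},\qquad s,u>0 .
\end{equation}
Since $\psi(\infty)=\infty$, it follows that $\E[e^{cE_T}]<\infty$ for all $c>0$.

Write $\mathrm{RV}_q$ for the class of functions regularly varying at $\infty$ with index $q$. If $f\in \mathrm{RV}_q$, then $f(u)=u^{q+o(1)}$. The next lemma is a tail version of the moment criterion in \cite[Theorem 2.1]{JK}.

\begin{lemma}\label{tail}
Let $\psi\in\mathrm{RV}_\beta$ with $\beta\in[0,1)$, and let $0<\rho_1<1/(1-\beta)<\rho_2$. Then, for all large $u$,
\[
\exp(-u^{\rho_2})\le\P(E_T>u)\le\exp(-u^{\rho_1}).
\]
\end{lemma}

\begin{proof}
For the upper bound, take $s=u^{\rho_1}$ in \eqref{chernoff} and note that $1+\beta\rho_1>\rho_1$. For the lower bound, take $s=u^{\rho_2}$, so that $u\psi(s)=o(s)$. Since $y\wedge1\le2(1-e^{-y})$, we have $\nu(1/s,\infty)\le2\psi(s)$ and $\int_{(0,1/s]}y\,\nu(\ud y)\le2\psi(s)/s$. Hence, with probability at least $e^{-2u\psi(s)}$, no jump of $D$ on $[0,u]$ exceeds $1/s$. The sum of the smaller jumps is independent of this event and has mean $o(1)$. Therefore $\P(D_u<T)\ge\frac12e^{-2u\psi(s)}\ge e^{-s}$ for large $u$.
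\end{proof}

\section{Time-changed SDEs and sharp $L^p$ bounds}\label{s3}

Fix $T>0$, $p\ge1$, $d\ge1$ and $\theta\in(0,1]$, and put $\gamma:=\min\{\theta,1/2\}$. Fix also a nondecreasing $C^1$ function $h:[0,\infty)\to[1,\infty)$ whose derivative has at most polynomial growth. The Brownian motion has arbitrary dimension $m$, and matrices carry the Frobenius norm. We assume that there is a function $k(u)=K(1+u)^b$ such that, for each $\Psi\in\{H,F,G\}$, all $x,y\in\R^d$ and $0\le v\le u$,
\begin{itemize}
\item[$\H_1$:] $|\Psi(u,x)-\Psi(u,y)|\le h(u)|x-y|$;
\item[$\H_2$:] $|\Psi(u,x)-\Psi(v,x)|\le k(u)(u-v)^\theta(1+|x|)$.
\end{itemize}
After enlarging $K$ and $b$, we may suppose that $h\le k$ and $|\Psi(u,0)|\le k(u)$. Then
\[
|\Psi(u,x)|\le k(u)+h(u)|x|\le k(u)(1+|x|).
\]
These assumptions include those of \cite[Theorem 4.1]{JK}. Indeed, the H\"older constant there does not depend on $u$, and a continuous nondecreasing bound $h_0\in\mathrm{RV}_q$ may be replaced by $h(u)=1+\int_u^{u+1}h_0$, which has the same index.

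Write $W_t:=B_{E_t}$, and let $\E_B$ denote expectation with the path of $D$ held fixed. For a fixed path, $W$ is a continuous martingale with independent Gaussian increments and covariance $E_tI_m$. So \eqref{SDE} has a unique solution, all of whose $\E_B$-moments are finite. Put $\|Z\|_p:=\E_B[|Z|^p]^{1/p}$ and $\|Z\|:=\|Z\|_{\max\{p,2\}}$. The letter $C$ denotes constants that depend neither on the path of $D$ nor on the step size. The Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{BDG}
\bigg\|\sup_{s\le r\le t}\Big|\int_s^r\varphi\,\ud W\Big|\bigg\|\le C\bigg(\int_s^t\|\varphi_r\|^2\,\ud E_r\bigg)^{1/2}.
\end{equation}

Our criterion is expressed through the following functionals of the clock:
\[
A_t:=\int_0^th(E_r)\,(\ud r+\ud E_r),\qquad V_t:=\int_0^{E_t}h^2(u)\,\ud u,\qquad \Gamma_t:=pA_t+\kappa V_t,
\]
\begin{equation}\label{Phi}
\Phi:=e^{\Gamma_T}+\int_0^Te^{\Gamma_t}\,\ud V_t,\qquad\text{where}\quad
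\kappa:=\begin{cases}p(p-1)/2&\text{if $d=1$ or $p\ge2$},\\ p/2&\text{otherwise}.\end{cases}
\end{equation}
Observe that $\kappa=0$ only for $p=d=1$. In every other case, $e^{\Gamma_T}\le\Phi\le(1+1/\kappa)e^{\Gamma_T}$.

\begin{lemma}\label{flow}
Let $Z$ be the difference of two solutions of the equation in \eqref{SDE} on $[s,T]$. Then, for $t\in[s,T]$,
\[
\E_B[|Z_t|^p]\le e^{\Gamma_t-\Gamma_s}\E_B[|Z_s|^p],\qquad
\E_B\Big[\sup_{s\le r\le T}|Z_r|^p\Big]\le C\Phi e^{-\Gamma_s}\E_B[|Z_s|^p].
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be the difference of the two diffusion coefficients, so that $|\varphi|\le h(E)|Z|$. While $Z\ne0$, the second-order term in It\^o's formula for $|Z|^p$ is
\[
\frac p2|Z|^{p-2}\Big(|\varphi|^2+(p-2)\frac{|\varphi^\top Z|^2}{|Z|^2}\Big)\ud E\le\kappa|Z|^p\,\ud V .
\]
Here we used $|\varphi^\top Z|\le|\varphi||Z|$, with equality if $d=1$. The two drifts contribute at most $p|Z|^p\,\ud A$. By uniqueness, $Z$ stays at $0$ if it ever gets there. Hence
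\[
|Z_t|^p\le|Z_s|^pe^{\Gamma_t-\Gamma_s}\mathcal E_t,
\]
where $\mathcal E$ is the stochastic exponential of $N_t:=p\int_s^t\mathbf 1_{\{Z\ne0\}}|Z|^{-2}Z^\top \varphi\,\ud W$. Since $\ud[N,N]\le p^2\,\ud V$, the process $\mathcal E$ is a martingale with $\mathcal E_s=1$. This proves the first bound.

For the second, divide $[s,T]$ at points $s=r_0<\dots<r_I=T$ so that $V$ increases by exactly $1$ on each piece except the last, and by at most $1$ on the last. Given the past at time $r_{i-1}$, the second moment of $\mathcal E_{r_i}/\mathcal E_{r_{i-1}}$ is at most $e^{p^2}$. By Doob's inequality, the mean of $\sup_{[r_{i-1},r_i]}\mathcal E$, given the past at time $s$, is thus at most $2e^{p^2/2}$. Finally, $e^{\Gamma_{r_i}}\le\int_{r_i}^{r_{i+1}}e^\Gamma\ud V$ for $i\le I-2$, so that $\sum_{i=1}^Ie^{\Gamma_{r_i}}\le2\Phi$.
\end{proof}

\begin{lemma}\label{fan}
Let $0=s_0<\dots<s_J=T$ depend only on $D$, and let $\widetilde X$ be a continuous adapted process with $\widetilde X_0=x_0$. Let $X^{(j)}$ be the solution on $[s_j,T]$ that starts from $\widetilde X_{s_j}$, and put
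\[
\xi_j:=e^{-\Gamma_{s_{j+1}}/p}\Big\|\sup_{s_j\le t\le s_{j+1}}|X^{(j)}_t-\widetilde X_t|\Big\|_p .
\]
Then, for $0\le i\le J$,
\[
\|X_{s_i}-\widetilde X_{s_i}\|_p\le e^{\Gamma_{s_i}/p}\sum_{j<i}\xi_j,\qquad
\Big\|\sup_{t\le T}|X_t-\widetilde X_t|\Big\|_p\le C\Phi^{1/p}\sum_{j<J}\xi_j .
\]
\end{lemma}

\begin{proof}
For $t\ge s_i$ we have
\[
X_t-\widetilde X_t=\sum_{j<i}\big(X^{(j)}_t-X^{(j+1)}_t\big)+\big(X^{(i)}_t-\widetilde X_t\big).
\]
Apply Lemma \ref{flow} to the $j$th summand from time $s_{j+1}$ on. The last term vanishes at $t=s_i$. Its supremum over $[s_i,s_{i+1}]$ has norm at most $\Phi^{1/p}\xi_i$, because $\Phi\ge e^{\Gamma_T}$.
\end{proof}

We now describe the partitions to be used. Put $k_v:=k(v)$ and $\ell_v:=c_0k_v^{-6}$, where $c_0\in(0,1)$ is a small constant. A \emph{block} is an interval $[v,v']$ with $0<v'-v\le\ell_v$ and $D_v<T$. To a block we attach
\[
[s,s']:=[D_v,\,D_{v'}\wedge T],\qquad a_t:=\int_s^th(E_r)\,\ud r .
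\]
For $t\in[s,s']$ we have $v\le E_t\le v'$, $k(E_t)\le2^bk_v$, and
\begin{equation}\label{abound}
a_t\le Ck_v,\qquad a_t\le(\Gamma_t-\Gamma_s)/p .
\end{equation}

\begin{lemma}\label{block}
Consider a block as above.
\begin{enumerate}[(i)]
\item Let $z\ge0$ be a bounded measurable function on $[s,s']$ such that, for some $f\ge0$,
\[
z(t)\le fe^{a_t}+\int_s^tz\,\ud a+C_1k_v^2\sqrt{\ell_v}\,z(t).
\]
If $c_0$ is small enough in terms of $C_1$, $T$ and $b$, then $z(t)\le Ck_vfe^{a_t}$.
\item The solution started from $x\in\R^d$ at time $s$ satisfies
\[
\Big\|1+\sup_{s\le r\le t}|X_r|\Big\|\le CM(t),\qquad M(t):=k_v^2(1+|x|)e^{a_t}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $z^*:=\sup e^{-a}z$ and $f':=f+C_1k_v^2\sqrt{\ell_v}\,z^*$. Gronwall's lemma gives $z(t)\le f'(1+a_t)e^{a_t}$. By \eqref{abound}, $z^*\le Ck_vf+CC_1\sqrt{c_0}\,z^*$, and the last term can be absorbed.

(ii) By \eqref{BDG}, the norm $\mu(t)$ in question satisfies
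\[
\mu(t)\le Ck_v(1+|x|)+\int_s^t\mu\,\ud a+Ck_v\sqrt{\ell_v}\,\mu(t).
\]
Now apply (i).
\end{proof}

Part (i) is used four times in the paper, always with $C_1$ independent of $c_0$. We fix $c_0$ small enough for all four uses.

A \emph{chain} is a sequence $0=v_0<\dots<v_J$ such that
\[
\ell_{v_j}/2\le v_{j+1}-v_j\le\ell_{v_j}\quad(j<J),\qquad D_{v_{J-1}}<T\le D_{v_J}.
\]
Given a chain, we put $s_j:=D_{v_j}\wedge T$. Since $v_J\le E_T+1$, comparison with an integral gives, for fixed $n,c\ge0$,
\begin{equation}\label{sum}
\sum_{j<J}k_{v_j}^ne^{-cv_j}\le C\int_0^{E_T+1}k(u)^{n+6}e^{-cu}\,\ud u .
\end{equation}

The extremal equation is linear. Let $\omega:=1$ if $d=1$ or $p\ge2$, and $\omega:=\sqrt{-1}$ otherwise. Accordingly, regard $\R$ or $\mathbb C=\R^2$ as a coordinate subspace of $\R^d$, and let the coefficients vanish in the remaining coordinates. With $m=1$ and $\tilde h(u):=h(u)\min\{u,1\}$, consider
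\begin{equation}\label{linear}
\ud X_t=h(E_t)X_t\,(\ud t+\ud E_t)+\omega\tilde h(E_t)X_t\,\ud W_t,\qquad X_0=1 .
\end{equation}
This equation satisfies $\H_1$ and $\H_2$. Its solution is
\begin{equation}\label{explicit}
X_t=\exp\Big(A_t+\omega\int_0^{E_t}\tilde h\,\ud B-\frac{\omega^2}2\widetilde V_t\Big),\qquad \widetilde V_t:=\int_0^{E_t}\tilde h^2(u)\,\ud u .
\end{equation}

\begin{proposition}\label{moments}
\begin{enumerate}[(i)]
\item Under $\H_1$ and $\H_2$, we have $\E_B[\sup_{t\le T}|X_t|^p]\le C\Phi$. Moreover, $\|1+|X_{s_j}|\|_p\le Ce^{\Gamma_{s_j}/p}$ along every chain.
\item The solution of \eqref{linear} satisfies $\Phi\le C\,\E_B[\sup_{t\le T}|X_t|^p]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply Lemma \ref{fan} along a chain, with $\widetilde X\equiv x_0$. For $j<J$ we have $\Gamma_{s_j}/p\ge E_{s_j}=v_j$. So Lemma \ref{block}(ii) and \eqref{abound} give $\xi_j\le Ck_{v_j}^2e^{-v_j}$. By \eqref{sum}, $\sum_j\xi_j\le C$.

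(ii) The difference $V-\widetilde V$ is nondecreasing and at most $h(1)^2$. By \eqref{explicit},
\[
\E_B[|X_T|^p]=e^{pA_T+\kappa\widetilde V_T}\ge e^{-\kappa h(1)^2}e^{\Gamma_T}.
\]
This settles the case $\kappa>0$.

Let $p=d=1$. Then $X_t=e^{A_t}R_{\widetilde V_t}$, where $R_v=\exp(\widetilde B_v-v/2)$ for a Brownian motion $\widetilde B$. Let $R^*$ be the running maximum of $R$. The measure $\ud R^*_{\widetilde V_t}$ on $[0,T]$ has no mass after the first time $t^*$ at which $R_{\widetilde V}$ attains its maximum. Hence
\[
\int_0^Te^{A_t}\,\ud R^*_{\widetilde V_t}\le e^{A_{t^*}}R_{\widetilde V_{t^*}}\le\sup_{t\le T}X_t .
\]
Optional stopping gives $y\P(R^*_v\ge y)=\E[R_v;R^*_v\ge y]$ for $y\ge1$. Dividing by $y$, integrating, and using Girsanov's theorem, we obtain
\[
\E[R^*_v]=1+\E[R_v\log R^*_v]=1+\E\Big[\sup_{w\le v}(\widetilde B_w+w/2)\Big].
\]
Restarting $\widetilde B$ at time $v'$ shows that $\E[R^*_{v+v'}]\ge\E[R^*_v]+v'/2$. Therefore $\E_B[\sup_tX_t]\ge\frac12\int_0^Te^A\,\ud\widetilde V$. Together with $\E_B[X_T]=e^{A_T}$ and $\int_0^Te^A\,\ud(V-\widetilde V)\le h(1)^2e^{A_T}$, this proves (ii).
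\end{proof}

\section{Rate of convergence for a Euler--Maruyama-type scheme on a graded grid}\label{s4}

For $\delta\in(0,1)$ and $\lambda\ge0$, put
\[
u_n:=\begin{cases}\lambda^{-1}\log(1+\lambda n\delta)&\text{if }\lambda>0,\\ n\delta&\text{if }\lambda=0,\end{cases}
\qquad \Delta_n:=u_{n+1}-u_n,\qquad \tau_n:=D_{u_n}.
\]
The steps $\Delta_n$ are nonincreasing, and $\delta e^{-\lambda u_{n+1}}\le\Delta_n\le\delta e^{-\lambda u_n}$. Decreasing steps are familiar from long-time simulation \cite{LP}; here they are suggested by the unbounded horizon $E_T$.

Following the idea of \cite{GLZ}, we resolve the $\ud t$ drift by substeps. The \emph{nodes} are the points $(\tau_n+i\Delta_n)\wedge\tau_{n+1}$ with $n,i\ge0$. For $r\ge0$, let $\underline r$ be the last node not exceeding $r$, and define $n_r$ by $\tau_{n_r}\le r<\tau_{n_r+1}$. Set $X^\delta_0:=x_0$ and, for $t\in[\tau_n,\tau_{n+1}]$,
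\begin{align}
Y^n_t&:=X^\delta_{\tau_n}+\int_{\tau_n}^tH(u_n,Y^n_{\underline r})\,\ud r,\label{sub}\\
X^\delta_t&:=Y^n_t+F(u_n,X^\delta_{\tau_n})(E_t-u_n)+G(u_n,X^\delta_{\tau_n})(W_t-B_{u_n}).\label{EM}
\end{align}
With $\widehat Y_r:=Y^{n_r}_{\underline r}$, this reads
\begin{equation}\label{intform}
X^\delta_t=x_0+\int_0^tH(u_{n_r},\widehat Y_r)\,\ud r+\int_0^tF(u_{n_r},X^\delta_{\tau_{n_r}})\,\ud E_r+\int_0^tG(u_{n_r},X^\delta_{\tau_{n_r}})\,\ud W_r .
\end{equation}
If $\lambda=0$ and $H$ does not depend on $x$, this is exactly the scheme of \cite{JK}, with the same interpolation. The values $X^\delta_{\tau_n}$ and $Y^n_t$ are computed from the samples $(D_{u_n},B_{u_n})$ alone. The number of nodes in $[0,T]$ is at most $1+(E_T+T)e^{\lambda(E_T+1)}/\delta$, so its mean is $O(1/\delta)$ for every $\lambda$.

\begin{theorem}\label{main}
Let $\lambda>0$, and let $\Phi$ be defined by \eqref{Phi}. The following statements are equivalent.
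\begin{enumerate}[(a)]
\item $\E[\Phi]<\infty$.
\item Every equation \eqref{SDE} satisfying $\H_1$ and $\H_2$ has $\E[\sup_{t\le T}|X_t|^p]<\infty$.
\item For every equation \eqref{SDE} satisfying $\H_1$ and $\H_2$, there are $C,\delta_*>0$ such that
\begin{equation}\label{rate}
\E\Big[\sup_{t\le T}|X_t-X^\delta_t|^p\Big]^{1/p}\le C\delta^{\min\{\theta,1/2\}}
\end{equation}
for all $\delta\in(0,\delta_*)$.
\end{enumerate}
If (a) fails, then for equation \eqref{linear} the left side of \eqref{rate} is infinite for all $\delta\in(0,1)$ and all $\lambda\ge0$.
\end{theorem}

The proof rests on the next two statements, which hold for every $\lambda\ge0$.

\begin{lemma}\label{local}
Let $[v,v']$ be a block whose endpoints belong to $\{u_n\}$, and let $\ve$ be the length of its first step. Start both the solution and the scheme from $x\in\R^d$ at time $s$. Then
\[
\Big\|\sup_{s\le t\le s'}|X_t-X^\delta_t|\Big\|\le Ck_v^5\,\ve^\gamma(1+|x|)e^{a_{s'}}.
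\]
\end{lemma}

\begin{proof}
All steps in the block have length at most $\ve\le\ell_v$. Below, $n$ stands for $n_r$. Put $\mu(t):=\|1+\sup_{s\le r\le t}|X^\delta_r|\|$. By \eqref{EM} and the independence of increments,
\begin{equation}\label{XY}
\|X^\delta_r-Y^n_r\|\le Ck_v\sqrt\ve\,\mu(r).
\end{equation}
Hence $\|1+|\widehat Y_r|\|\le(1+Ck_v\sqrt{\ell_v})\mu(r)$. We also have $|H(u_n,y)|\le Ck_v+h(E_r)|y|$. So \eqref{intform} and \eqref{BDG} give
\[
\mu(t)\le Ck_v(1+|x|)+\int_s^t\mu\,\ud a+Ck_v^2\sqrt{\ell_v}\,\mu(t).
\]
By Lemma \ref{block}(i), $\mu(t)\le CM(t)$. It now follows from \eqref{sub} and \eqref{XY} that
\[
\|X^\delta_r-\widehat Y_r\|\le Ck_v\sqrt\ve\,M(r),\qquad
\|X^\delta_r-X^\delta_{\tau_n}\|\le Ck_v(\sqrt\ve+r-\tau_n)M(r).
\]

Consider the residuals $R^H_r:=H(E_r,X^\delta_r)-H(u_n,\widehat Y_r)$ and $R^\Psi_r:=\Psi(E_r,X^\delta_r)-\Psi(u_n,X^\delta_{\tau_n})$ for $\Psi=F,G$. By $\H_1$ and $\H_2$,
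\[
\|R^H_r\|\le Ck_v^2\ve^\gamma M(r),\qquad \|R^F_r\|+\|R^G_r\|\le Ck_v^2(\ve^\gamma+r-\tau_n)M(r).
\]
As in \cite{JK}, we note that $E$ increases by at most $\ve$ on each $[\tau_n,\tau_{n+1}]$, so that
\[
\int_s^{s'}(r-\tau_{n_r})^2\,\ud E_r\le T^2\ve .
\]
Put $z(t):=\|\sup_{s\le r\le t}|X_r-X^\delta_r|\|$. Subtract \eqref{intform} from \eqref{SDE}, and use $\H_1$, \eqref{BDG}, and the Cauchy--Schwarz inequality for the integral of $R^F$. This gives
\[
z(t)\le Ck_v^2\ve^\gamma M(t)+\int_s^tz\,\ud a+Ck_v\sqrt{\ell_v}\,z(t).
\]
Lemma \ref{block}(i) completes the proof.
\end{proof}

\begin{proposition}\label{quenched}
Put $\Theta:=\delta^\gamma\int_0^{E_T+1}k(u)^{11}e^{-\lambda\gamma u}\,\ud u$ and $c_1:=c_0e^{-\lambda}/2$. On the event $\{\Theta\le c_1\}$,
\[
\Big\|\sup_{t\le T}|X_t-X^\delta_t|\Big\|_p\le C\Theta\,\Phi^{1/p}.
\]
\end{proposition}

\begin{proof}
If $u_n\le E_T$, then
\[
\Delta_nk(u_n)^6\le\delta^\gamma e^{-\lambda\gamma u_n}k(u_n)^{11}\le e^\lambda\Theta\le c_0/2,
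\]
that is, $\Delta_n\le\ell_{u_n}/2$. We therefore obtain a chain by letting $v_{j+1}$ be the largest $u_n$ not exceeding $v_j+\ell_{v_j}$.

Apply Lemma \ref{fan} along this chain with $\widetilde X=X^\delta$, and put $y_j:=e^{-\Gamma_{s_j}/p}\|1+|X^\delta_{s_j}|\|_p$. The increments of $W$ after $s_j$ are independent of $X^\delta_{s_j}$, so we may use Lemma \ref{local} conditionally on $X^\delta_{s_j}=x$. Together with \eqref{abound}, this gives
\[
\xi_j\le\eta_jy_j,\qquad \eta_j:=Ck_{v_j}^5\delta^\gamma e^{-\lambda\gamma v_j}.
\]
By \eqref{sum}, $\sum_j\eta_j\le C\Theta\le C$. The first bound of Lemma \ref{fan} and Proposition \ref{moments}(i) yield $y_i\le C+\sum_{j<i}\eta_jy_j$. Hence $y_i\le C$ by the discrete Gronwall lemma, and $\sum_j\xi_j\le C\Theta$. The second bound of Lemma \ref{fan} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{moments} shows that (a) and (b) are equivalent. For $\lambda>0$ we have $\Theta\le C\delta^\gamma$ on every path of $D$. So for small $\delta$, Proposition \ref{quenched} applies to every path, and (a) implies (c).

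It remains to prove the last assertion, which also shows that (c) implies (a). We compare two Brownian paths that the scheme cannot tell apart, a standard device for lower bounds (see, e.g., \cite{MY}). Suppose that the error for \eqref{linear} is finite for some $\delta$ and $\lambda$. Let $\bar h$ be the mean value of $\tilde h$ on $[0,u_1]$, and put
\[
\zeta:=\int_0^{u_1}(\tilde h-\bar h)\,\ud B,\qquad \mathcal K:=\sigma(D,\ B_u:u\ge u_1).
\]
Since $\tilde h$ is strictly increasing on $[0,1]$, the variable $\zeta$ is a nondegenerate centered Gaussian. It is independent of $\mathcal K$. For $t\ge\tau_1$, both $X^\delta_t$ and, by \eqref{explicit}, $Z_t:=e^{-\omega\zeta}X_t$ are $\mathcal K$-measurable.

Let $S:=\sup_{\tau_1\le t\le T}|Z_t|$, with $S:=0$ if $\tau_1>T$. Replacing $\zeta$ by $-\zeta$ does not change the law of the error on $[\tau_1,T]$. The triangle inequality thus gives
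\[
\E\big[|e^{\omega\zeta}-e^{-\omega\zeta}|^p\big]\,\E[S^p]\le2^p\,\E\Big[\sup_{t\le T}|X_t-X^\delta_t|^p\Big]<\infty .
\]
Hence $S\in L^p$, and by independence $\sup_{\tau_1\le t\le T}|X_t|=|e^{\omega\zeta}|S\in L^p$. For $t\le\tau_1\wedge T$ we have $E_t\le1$, so \eqref{explicit} gives
\[
|X_t|\le C\exp\Big(\sup_{u\le1}\Big|\int_0^u\tilde h\,\ud B\Big|\Big)\in L^p .
\]
Thus $\sup_{t\le T}|X_t|\in L^p$, and Proposition \ref{moments}(ii) yields (a).
\end{proof}

\begin{corollary}\label{threshold}
If $h$ is bounded, then (a)--(c) hold for every $D$. Suppose that $h\in\mathrm{RV}_q$ and $\psi\in\mathrm{RV}_\beta$ with $\beta\in[0,1)$, and put
\[
\beta_c:=\frac q{q+1}\quad\text{if }p=d=1,\qquad \beta_c:=\frac{2q}{2q+1}\quad\text{otherwise}.
\]
Then (a)--(c) hold if $\beta>\beta_c$ and fail if $\beta<\beta_c$.
\end{corollary}

\begin{proof}
We have
\[
\int_0^{E_T}h(u)\,\ud u\le A_T\le(T+E_T)h(E_T),\qquad e^{\Gamma_T}\le\Phi\le(1+V_T)e^{\Gamma_T}.
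\]
For bounded $h$, this gives $\Phi\le Ce^{CE_T}$, which is integrable. In general, $\Phi$ is bounded on each event $\{E_T\le u\}$. Moreover, $\log\Phi=E_T^{\sigma+o(1)}$ uniformly as $E_T\to\infty$, where $\sigma=q+1$ if $\kappa=0$ and $\sigma=2q+1$ otherwise. Since $\beta_c=1-1/\sigma$, Lemma \ref{tail} gives the result.
\end{proof}

\begin{remark}
(1) At $\beta=\beta_c$ the answer may depend on $T$. Let $\psi(s)=s^\beta$ and $h(u)=(1+u)^q$ with $q>0$, and let $\sigma=1/(1-\beta)$. Scaling and de Bruijn's Tauberian theorem \cite[Theorem 4.12.9]{BGT} give the classical asymptotics
\[
\log\P(E_T>u)\sim-\sigma^{-1}(\beta/T)^{\sigma-1}u^\sigma .
\]
On the other hand, $\log\Phi\sim E_T^\sigma/\sigma$ if $p=d=1$, and $\log\Phi\sim\kappa E_T^\sigma/\sigma$ otherwise. So (a)--(c) hold for $T<T_c$ and fail for $T>T_c$, where $T_c=\beta$ if $p=d=1$, and $T_c=\beta\kappa^{-1/(2q)}$ otherwise.

(2) The interpolated value $X^\delta_T$ involves $E_T$, but the computable value $Y^{n_T}_T$ approximates $X_T$ with the same order. Indeed, \eqref{XY} on the last block bounds the $\|\cdot\|_p$-distance between these two values by $C\eta_{J-1}y_{J-1}e^{\Gamma_T/p}\le C\Theta\Phi^{1/p}$.
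\end{remark}

\section{The exact threshold for the equidistant grid}\label{s5}

On the equidistant grid, the step eventually becomes too long for the growing diffusion coefficient. To quantify this, let $g$ be a nondecreasing function such that
\begin{itemize}
\item[$\H_3$:] $|G(u,x)|\le k(u)+g(u)|x|$.
\end{itemize}
The choice $g=h$ is always possible. Under the hypotheses of \cite{JK}, the H\"older constant does not depend on $u$, and we may take $g(u)=\min\{h(u),C(1+u)^\theta\}$.

\begin{theorem}\label{uniform}
Let $\psi\in\mathrm{RV}_\beta$ with $\beta\in[0,1)$, and let $0\le q_0\le q$.
\begin{enumerate}[(i)]
\item Let $\lambda=0$, and assume $\H_1$--$\H_3$ with $h\in\mathrm{RV}_q$ and $g\in\mathrm{RV}_{q_0}$. If
\[
\beta>\max\Big\{\beta_c,\ \frac{2q_0}{2q_0+1}\Big\},
\]
then \eqref{rate} holds for all $\delta\in(0,1)$.
\item Let $\lambda=0$ and $\beta<2q_0/(2q_0+1)$. For the scalar equation $\ud X_t=(1+E_t)^{q_0}X_t\,\ud W_t$ with $X_0=1$, we have $\E[|X_T|]=1$, whereas $\E[|X^\delta_T|]\to\infty$ as $\delta\to0$.
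\item Let $\lambda\ge0$ and $\beta<q/(q+1)$. For the scalar equation with $H=G=0$, $x_0=-1/2$ and
\[
F(u,x)=(1-u)^++\min\{(1+u)^qx^+,\,1\},
\]
we have $\delta^{-\eta}\,\E[|X_T-X^\delta_T|]\to\infty$ as $\delta\to0$, for every $\eta>0$.
\end{enumerate}
In particular, under the hypotheses of \cite[Theorem 4.1]{JK}, the estimate in \eqref{JKrange} holds for
\[
\beta>\max\Big\{\frac q{q+1},\ \frac{2\min\{q,\theta\}}{2\min\{q,\theta\}+1}\Big\},
\]
and for each $\beta$ below this threshold there is an equation for which the scheme has no positive order.
\end{theorem}

Parts (ii) and (iii) are in the spirit of the examples of divergence in \cite{HJK} and of slow convergence in \cite{HHJ}, respectively. Here the coefficients are globally Lipschitz in $x$ at each time, and the failure is caused by the unbounded clock.

\begin{proof}
(i) We first prove a rough bound that is valid on every path of $D$. Let $Q_t$ be the sum of $1+|x_0|$, of $\int_0^t|H(u_{n_r},\widehat Y_r)|\,\ud r$, and of the suprema over $[0,t]$ of the moduli of the last two integrals in \eqref{intform}. By \eqref{sub} and \eqref{intform}, both $|X^\delta_r|$ and $|\widehat Y_r|$ are at most $Q_t$ for $r\le t$. Put
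\[
\mu(t):=\|Q_t\|,\qquad \chi_t:=h(E_T)(t+E_t)+C_2g^2(E_T)E_t .
\]
For a suitable constant $C_2$, inequality \eqref{BDG} gives
\[
\mu(t)\le Ck(E_T)(1+E_T)+\int_0^t\mu\,\ud\chi+\Big(\int_0^t\mu^2\,\ud\chi\Big)^{1/2}.
\]
Hence $\mu^*:=\sup_{t\le T}e^{-8\chi_t}\mu(t)$ satisfies $\mu^*\le Ck(E_T)(1+E_T)+(\frac18+\frac14)\mu^*$. The same argument applies to $X$. Therefore
\[
\E_B\Big[\sup_{t\le T}|X_t-X^\delta_t|^p\Big]\le C\Phi',\qquad \Phi':=\big(k(E_T)(1+E_T)e^{8\chi_T}\big)^p .
\]
We use this bound on $\{\Theta>c_1\}$, where $1\le(\Theta/c_1)^p$, and Proposition \ref{quenched} on the complement. We obtain
\[
\E\Big[\sup_{t\le T}|X_t-X^\delta_t|^p\Big]\le C\,\E[\Theta^p(\Phi+\Phi')].
\]
Now $\Theta/\delta^\gamma$ is bounded by a polynomial in $E_T$. Also, $\log\Phi=E_T^{\sigma+o(1)}$ and $\log\Phi'\le E_T^{\max\{q+1,\,2q_0+1\}+o(1)}$ as $E_T\to\infty$. By assumption, $\sigma$, $q+1$ and $2q_0+1$ are all smaller than $1/(1-\beta)$. So Lemma \ref{tail} yields \eqref{rate}.

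(ii) For a fixed path of $D$, the solution is a positive martingale, so $\E[|X_T|]=1$. The approximation $X^\delta_T$ is a product of independent factors of the form $1+yB_1$ in law, the last of which corresponds to an incomplete step. The function $\phi(y):=\E[|1+yB_1|]$ is even and convex, with $\phi(0)=1<\phi(1)$. Thus $\phi\ge1$ everywhere, and $\phi(y)\ge\phi(1)$ for $y\ge1$.

Put $U:=\delta^{-1/(2q_0)}$. A complete step starting from $n\delta\ge U$ has $y=(1+n\delta)^{q_0}\sqrt\delta\ge1$. On $\{E_T>2U\}$ there are at least $U/\delta-2=U^{2q_0+1}-2$ such steps. Choose $\rho$ with $1/(1-\beta)<\rho<2q_0+1$. By Lemma \ref{tail}, for small $\delta$,
\[
\E[|X^\delta_T|]\ge\phi(1)^{U^{2q_0+1}-2}\,e^{-(2U)^\rho}\longrightarrow\infty .
\]

(iii) Write $h(u)=(1+u)^q$. The solution is $X_t=-\frac12((1-E_t)^+)^2$. The approximation is nondecreasing, and $y_n:=X^\delta_{\tau_n}$ is deterministic. The left Riemann sum of $(1-u)^+$ exceeds the integral on every step, and by $\Delta_0^2/2$ on the first. Hence
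\[
y_n\ge\tfrac12\Delta_0^2\ge\tfrac12e^{-2\lambda}\delta^2\qquad\text{whenever }u_n\ge1 .
\]
Put $U:=(12\log(1/\delta))^{1/(q+1)}$, and take $\delta$ so small that $U\ge4$ and $\delta h(2U)\le1$.

Suppose that $y_n<1/h(2U)$ for all $n$ with $u_n\le2U$. Then on every step contained in $[U,2U]$,
\[
y_{n+1}=y_n(1+\Delta_nh(u_n))\ge y_ne^{\Delta_nU^q/2}.
\]
These steps have total length at least $U/2$. So the last value is at least $\frac12e^{-2\lambda}\delta^2e^{U^{q+1}/4}=\frac12e^{-2\lambda}\delta^{-1}$, which is a contradiction for small $\delta$.

Consequently, on $\{E_T>2U\}$ we have $X^\delta_T\ge1/h(2U)$ and $X_T=0$. Choose $\rho$ with $1/(1-\beta)<\rho<q+1$. Lemma \ref{tail} gives
\[
\E[|X_T-X^\delta_T|]\ge h(2U)^{-1}e^{-(2U)^\rho}=\delta^{o(1)}.
\]

For the last assertion, take $p=d=1$ and $q_0=\min\{q,\theta\}$. The function $(1+u)^{q_0}$ is globally $\theta$-H\"older. The coefficient $F$ in (iii) is bounded and $(1+q)$-Lipschitz in $u$, uniformly in $x$, so it is also globally $\theta$-H\"older in $u$. In both examples, the Lipschitz and linear growth constants are at most $(1+u)^q$. So both satisfy the assumptions on the coefficients in \cite[Theorem 4.1]{JK}.
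\end{proof}

\begin{remark}
Take the equation $\ud X_t=(1+E_t)X_t\,\ud W_t$ with $X_0=1$, and a $\beta$-stable subordinator with $1/2<\beta<2/3$. The mean error tends to infinity on the equidistant grid. On the graded grid it is $O(\delta^{1/2})$ for every $\lambda>0$, by Corollary \ref{threshold}.
\end{remark}

\section{Rate of convergence for a Milstein-type scheme when $H\not\equiv0$}\label{s6}

Let $m=1$ and $\lambda>0$; the dimension $d$ remains arbitrary. Put
\[
L^H:=H\cdot\nabla,\quad L^0:=\partial_u+F\cdot\nabla+\frac12\sum_{i,j}G_iG_j\,\partial_i\partial_j,\quad L^1:=G\cdot\nabla,\quad \Lambda:=L^1G .
\]
We impose the usual conditions for It\^o--Taylor expansions \cite[Chapter 10]{KP}, with polynomially growing constants.
\begin{itemize}
\item[$\H_4$:] Each $\Psi\in\{H,F,G,\Lambda\}$ is of class $C^{1,2}$, and $|L\Psi(u,x)|\le k(u)(1+|x|)$ for $L\in\{L^H,L^0,L^1\}$. Moreover, $|\Lambda(u,x)-\Lambda(u,y)|\le k(u)|x-y|$.
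\end{itemize}
Using all the nodes of Section \ref{s4}, define a continuous process $\overline X^\delta$ by $\overline X^\delta_0:=x_0$ and
\begin{align*}
\overline X^\delta_t:=\overline X^\delta_{\underline t}&+H\,(t-\underline t)+F\,(E_t-E_{\underline t})+G\,(W_t-W_{\underline t})\\
&+\tfrac12\Lambda\,\big\{(W_t-W_{\underline t})^2-(E_t-E_{\underline t})\big\},
\end{align*}
where the coefficients are evaluated at $(E_{\underline t},\overline X^\delta_{\underline t})$. The expected number of steps is again $O(1/\delta)$. Unlike \eqref{EM}, this scheme needs the values of $E$ at all nodes. We take these values as given and do not analyze the cost of producing them; see \cite{BCT,GLM} for exact sampling of inverse subordinators.

\begin{theorem}\label{milstein}
Assume $\H_1$, $\H_2$, $\H_4$ and $\E[\Phi]<\infty$. Then there are $C,\delta_*>0$ such that
\[
\E\Big[\sup_{t\le T}|X_t-\overline X^\delta_t|^p\Big]^{1/p}\le C\delta\qquad\text{for all }\delta\in(0,\delta_*).
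\]
In particular, this holds for every $D$ if $h$ is bounded, and for $\beta>\beta_c$ in the setting of Corollary \ref{threshold}.
\end{theorem}

\begin{proof}
The proof of Proposition \ref{quenched} used only two properties of the scheme: it restarts at each $\tau_n$, and it satisfies Lemma \ref{local}. That proof remains valid with $\gamma=1$. It therefore suffices to establish Lemma \ref{local} for $\overline X^\delta$ with $\gamma=1$.

Fix a block, and write $\Psi_r:=\Psi(E_r,X_r)$. Between consecutive nodes, both $r$ and $E_r$ increase by at most $\ve$. For $\Psi\in\{H,F,G,\Lambda\}$, put $N^\Psi_r:=\int_s^rL^1\Psi\,\ud W$. By It\^o's formula, $\H_4$ and Lemma \ref{block}(ii),
\begin{equation}\label{ito}
\Psi_r-\Psi_{\underline r}=N^\Psi_r-N^\Psi_{\underline r}+\rho^\Psi_r,\qquad\|\rho^\Psi_r\|\le Ck_v\ve M(r).
\end{equation}
In particular, $\|\Lambda_r-\Lambda_{\underline r}\|\le Ck_v\sqrt\ve\,M(r)$. Hence
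\[
\varphi_r:=G_r-G_{\underline r}-\Lambda_{\underline r}(W_r-W_{\underline r})=\int_{\underline r}^r(\Lambda_w-\Lambda_{\underline r})\,\ud W_w+\rho^G_r
\]
satisfies $\|\varphi_r\|\le Ck_v\ve M(r)$. The solution obeys the integral form of the scheme up to the remainder
\[
R_t:=\int_s^t(H_r-H_{\underline r})\,\ud r+\int_s^t(F_r-F_{\underline r})\,\ud E_r+\int_s^t\varphi_r\,\ud W_r .
\]

To estimate the first two integrals, let $(\Psi,\chi_r)$ be either $(H,r)$ or $(F,E_r)$, and let $r^+$ be the first node after $r$. Integration by parts between consecutive nodes gives
\[
\int_s^t(N^\Psi_r-N^\Psi_{\underline r})\,\ud\chi_r=\int_s^t(\chi_{r^+}-\chi_r)\,\ud N^\Psi_r-(\chi_{t^+}-\chi_t)(N^\Psi_t-N^\Psi_{\underline t}).
\]
For a fixed path of $D$, the weights $\chi_{r^+}-\chi_r$ are deterministic and lie in $[0,\ve]$. Together with \eqref{ito} and \eqref{BDG}, this shows that $\|\sup_{s\le r\le t}|R_r|\|\le Ck_v\ve M(t)$.

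Put $z(t):=\|\sup_{s\le r\le t}|X_r-\overline X^\delta_r|\|$. We use $\H_1$, the Lipschitz bound for $\Lambda$, and the independence of $W_r-W_{\underline r}$ from the past at time $\underline r$. These give
\[
z(t)\le Ck_v\ve M(t)+\int_s^tz\,\ud a+Ck_v\sqrt{\ell_v}\,z(t).
\]
By Lemma \ref{block}(i), $z(s')\le Ck_v^4\ve(1+|x|)e^{a_{s'}}$, as required.
\end{proof}

\end{document}
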